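# Subspace coverings with multiplicities: a greedy proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishnoi, Boyadzhiyska, Das and Mészáros studied how many affine subspaces of codimension $d$ are needed to cover every nonzero point of $\mathbb F_2^n$ at least $k$ times while covering the origin fewer than $k$ times. We give a short, self-contained proof of all three parts of their main theorem. Their central step restricts a cover to a random hyperplane and repairs it. We replace this by a greedy rule: start at the origin and repeatedly adjoin the least covered coset. The resulting Griesmer-type inequality is sharp for large $k$.

## 1. Introduction

Fix integers $k\ge1$ and $n\ge d\ge1$, and put
$$V=\mathbb F_2^n,\qquad r=n-d.$$
A *flat* is a coset of a linear subspace of $V$. A *cover* is a multiset of flats of codimension $d$ such that every nonzero point lies in at least $k$ of them and the origin lies in at most $k-1$. If the origin lies in exactly $k-t$ members, we call $t$ the *deficit* of the cover. Thus $1\le t\le k$. Let $f(n,k,d)$ be the least size of a cover.

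**Theorem** (Bishnoi, Boyadzhiyska, Das and Mészáros [1, Theorem 1.2]).

**(a)** If $k\ge 2^{n-d-1}$, then $f(n,k,d)=2^dk-\lfloor k/2^{n-d}\rfloor$.

**(b)** If $k\ge2$ and $n>2^{2^dk-d-k+1}$, then $f(n,k,d)=n+2^dk-d-2$.

**(c)** If $k\ge2$ and $n\ge\lfloor\log_2k\rfloor+d+1$, then
$$n+2^dk-d-\log_2(2k)\le f(n,k,d)\le n+2^dk-d-2.$$

The arXiv statement of (b) omits the hypothesis $k\ge2$, although its proof uses it. The hypothesis is necessary, because Jamison [5] proved that $f(n,1,d)=n+2^d-d-1$ (see also Brouwer and Schrijver [2] for $d=1$). Our proof gives this value as well.

### Previous proofs

The only proof of the whole theorem that I know is the original one. Its lower bounds use the auxiliary function $g(n,k,d;s)$, the least size of a cover that covers the origin exactly $s$ times. The steps are as follows.

1. A double count bounds $g$ from below [1, Lemma 2.1].
2. The function $g$ is strictly increasing in $n$ [1, Lemma 3.2]. To show this, one restricts an optimal cover to a random hyperplane, discards the flats that miss it and splits the flats that lie in it. The probabilities of these events are computed separately for flats that contain the origin and flats that avoid it. Step 1 then shows that the expected size decreases.
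3. One induction on $n$ gives (c). Another determines $g(n,k,d;k-1)$ [1, Lemma 3.8], which is then compared with $g(n,k,d;k-2)$.
4. The Hamming bound for codes excludes $s\le k-3$ when $n$ is large [1, Section 3.3].

For $d=1$, lower bounds also come from polynomials that vanish to high order on the cube, as in the work of Sauermann and Wigderson [8]. Building on their framework, Menezes [7] recently solved the polynomial problem over every field for $k\ge 2$ and $n\ge k-1$. In that range, his result implies that a hyperplane cover of deficit $t$ has at least $n+2k-2-s_2(t-1)$ members, where $s_2$ is the binary digit sum. This does not give (b) for $k\ge4$, and it does not treat $d\ge2$.

### What is new

We replace steps 1–3 by a single deterministic argument, the proof of Lemma 1. It works with one fixed cover and never modifies it. It needs no auxiliary extremal function, no averaging over hyperplanes and no case distinction between flats. The lower bounds in (a), in (c), and in (b) for deficit at most 2 are three substitutions into the resulting inequality.

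The other two ingredients come from [1], and we prove them directly in shortened form. Lemma 2 is step 4, reduced to one count. Lemma 3 merges the constructions of [1] into a single construction valid for every $d$. No outside result is used.

Sections 2–4 contain the complete proof. Section 5, which is not needed for the theorem, shows that Lemma 1 is sharp and relates it to known results on codes.

## 2. Lower bounds

**Lemma 1.** *A cover of size $m$ and deficit $t$ satisfies*
$$m\ \ge\ 2^d(k-t)+\sum_{i=1}^{n}\left\lceil 2^{d-i}t\right\rceil. \tag{1}$$
*In particular, for every integer $j$ with $0\le j\le r$,*
$$m\ \ge\ 2^dk+r-j-\frac{t}{2^j}. \tag{2}$$

*Proof.* Let $S_1,\dots,S_m$ be the cover. Define the *weight* of a flat $F$ to be $2^d$ times the average number of times its points are covered:
$$w(F)=\sum_{h=1}^m 2^d\,\frac{|S_h\cap F|}{|F|}.$$
Each $S_h$ is defined by $d$ affine equations, so $S_h\cap F$ is empty or has codimension at most $d$ in $F$. Hence **all weights are integers**. Also $w(V)=m$ and $w(\{0\})=2^d(k-t)$, while every nonzero point has weight at least $2^dk$.

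Put $W_0=\{0\}$. For $i=1,\dots,n$, choose $C_i$ of least weight among the cosets of $W_{i-1}$ other than $W_{i-1}$ itself, and put
$$W_i=W_{i-1}\cup C_i.$$
Since the field is $\mathbb F_2$, this is a linear subspace of dimension $i$. In particular $W_n=V$. The weight of $W_i$ is the mean of the weights of its two halves, so we may write
$$\Delta_i:=w(W_i)-w(W_{i-1})=w(C_i)-w(W_i).$$

As $C_1$ is a nonzero point, $2\Delta_1=w(C_1)-w(W_0)\ge2^dt$. For $1\le i<n$, the flat $C_{i+1}$ is the union of two cosets of $W_{i-1}$, both of which were candidates for $C_i$. Hence $w(C_{i+1})\ge w(C_i)$, and
$$2\Delta_{i+1}=w(C_{i+1})-w(W_i)\ \ge\ w(C_i)-w(W_i)=\Delta_i.$$
It follows that $\Delta_i\ge 2^{d-i}t$ for all $i$. The $\Delta_i$ are integers with sum $m-2^d(k-t)$, which proves (1).

The first $d+j$ terms of the sum in (1) add up to at least $2^dt-t/2^j$. Each of the remaining $r-j$ terms is at least 1. This gives (2). ∎

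The next lemma is needed only for (b). It is Hamming's packing argument [4], applied as in [1].

**Lemma 2.** *A cover of size $m$ and deficit $t\ge3$ satisfies $m\ge n+k-3+\log_2n$.*

*Proof.* At most $k-3$ members contain the origin. Delete exactly $k-3$ members, including all of these. The remaining $M=m-k+3$ flats avoid the origin and cover every other point at least three times.

A flat that avoids the origin has the form $v+T$, with $T$ a linear subspace and $v\notin T$. So some linear form is identically 1 on it. Choosing such a form for each remaining flat gives a linear map $L:V\to\mathbb F_2^M$ such that $Lx$ has at least three nonzero coordinates whenever $x\ne0$. In particular $L$ is injective, so $M\ge n$.

Let $e_1,\dots,e_M$ be the standard basis of $\mathbb F_2^M$. If $Lx+e_i=Ly+e_j$, then $L(x+y)$ has at most two nonzero coordinates, so $x=y$ and $i=j$. Thus the $2^nM$ vectors $Lx+e_i$ are distinct, and $2^M\ge2^nM\ge2^nn$. Taking logarithms proves the lemma. ∎

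## 3. The construction

Fix linear subspaces $T\subset U\subseteq V$ of dimensions $r$ and $r+1$. Let $x_0,\dots,x_r$ be coordinates on $U$.

**Lemma 3.** *Let $1\le t\le k$. Let $\lambda_1,\dots,\lambda_\ell$ be nonzero linear forms on $U$, with repetitions allowed. Suppose that at each nonzero point of $U$ at least $t$ of them equal 1. Then*
$$f(n,k,d)\le 2^dk+\ell-2t.$$

*Proof.* Take $k$ copies of each of the $2^d$ cosets of $T$ in $V$. Remove $t$ copies of each of the two cosets that make up $U$. Then add the $\ell$ flats $\{x\in U:\lambda_i(x)=1\}$, each of which has dimension $r$. Points outside $U$ are covered $k$ times, nonzero points of $U$ at least $k$ times, and the origin $k-t$ times. ∎

We apply this to four standard lists of forms.

| List | Forms | $\ell$ | $t$ | $\ell-2t$ |
|---|---|---|---|---|
| A | every nonzero form, repeated $a\ge1$ times | $a(2^{r+1}-1)$ | $a2^r$ | $-a$ |
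| B | all forms $x_0+u_1x_1+\dots+u_rx_r$, where $r\ge1$ | $2^r$ | $2^{r-1}$ | $0$ |
| C | $x_0,\dots,x_r$ and $x_0+\dots+x_r$ | $r+2$ | $2$ | $r-2$ |
| D | $x_0,\dots,x_r$ | $r+1$ | $1$ | $r-1$ |

To check the values of $t$, fix a nonzero $x\in U$.

- **A.** Exactly half of the $2^{r+1}$ linear forms equal 1 at $x$.
- **B.** If $x=(1,0,\dots,0)$, all the listed forms equal 1. Otherwise $x_i=1$ for some $i\ge1$, and flipping $u_i$ shows that exactly half do.
- **C.** The values of the listed forms sum to zero and are not all zero, so at least two equal 1.
- **D.** Some coordinate of $x$ equals 1.

## 4. Proof of the theorem

Take a cover of size $m=f(n,k,d)$, and let $t\le k$ be its deficit.

**Part (a).** Inequality (2) with $j=r$ gives $m\ge2^dk-k/2^r$. As $m$ is an integer, $m\ge2^dk-\lfloor k/2^r\rfloor$. Lemma 3 gives the matching upper bound: use list A with $a=\lfloor k/2^r\rfloor$ if $k\ge2^r$, and list B if $2^{r-1}\le k<2^r$. (The second case forces $r\ge1$.)

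**Part (b).** For every $k\ge2$, list C gives
$$m\le 2^dk+r-2=n+2^dk-d-2. \tag{3}$$
If $t\le2$, then (2) with $j=0$ gives $m\ge2^dk+r-2$, as required. If $t\ge3$, then Lemma 2 and the hypothesis on $n$ give
$$m>n+k-3+(2^dk-d-k+1)=n+2^dk-d-2,$$
which contradicts (3).

**Part (c).** The upper bound is (3). Put $j=\lfloor\log_2k\rfloor+1$. Then $j\le r$ by hypothesis, and $t/2^j<1$. As $m$ is an integer, (2) gives
$$m\ge2^dk+r-j\ge n+2^dk-d-\log_2(2k).$$
This completes the proof. ∎

For $k=1$, inequality (2) with $j=0$ and list D give Jamison's value $f(n,1,d)=2^d+r-1$.

## 5. Complements

### Lemma 1 is sharp

The value of $g(n,k,d;k-1)$ was found in [1]. The next proposition determines $g(n,k,d;k-t)$ for every $t$, once $k$ is large. The construction adapts that of Solomon and Stiffler [9]: where they would remove a hyperplane $\{\lambda=1\}$, we add its complement.

**Proposition 4.** *If $t\ge1$ and $k\ge t+2^{r+1}$, then some cover of deficit $t$ attains equality in (1).*

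*Proof.* Write $t=a2^r-b$ with $0\le b<2^r$, and write $b=\sum_{j\in J}2^j$ with $J\subseteq\{0,\dots,r-1\}$. Since $\sum_{i=1}^r\lfloor b/2^i\rfloor=\sum_{j\in J}(2^j-1)=b-|J|$, the right side of (1) equals
$$2^dk-t+\sum_{i=1}^r\left(a2^{r-i}-\lfloor b/2^i\rfloor\right)=2^dk+|J|-a.$$

Inside $U$, take $a$ copies of the flat $\{\lambda=1\}$ for every nonzero form $\lambda$. For each $j\in J$, also take the $2^{j+1}-1$ flats $\{\lambda=0\}$ with $\lambda$ a nonzero form in $x_0,\dots,x_j$. Every point of $U$ lies in at least $2^j-1$ of the flats taken for $j$.

So far the origin is covered $s_0=2b-|J|$ times, and every other point of $U$ at least
$$k_0=a2^r+b-|J|=s_0+t$$
times. Note that $k_0\le t+2b\le k$. Add $k-k_0$ copies of each of the two cosets of $T$ in $U$, and $k$ copies of every other coset of $T$. The result is a cover of deficit $t$ and size
$$a(2^{r+1}-1)+s_0+2^dk-2k_0=2^dk+|J|-a.\qquad∎$$

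### Relation to coding theory

As observed in [1], hyperplane covers that avoid the origin correspond to binary linear codes. For $d=1$ and $t=k$, inequality (1) reads $m\ge\sum_{i=0}^{n-1}\lceil k/2^i\rceil$, which is Griesmer's bound [3]. The chain $W_0\subset\dots\subset W_n$ is modelled on the classical proof of that bound, which takes a word of minimum weight in each successive residual code. Our observation is that, when phrased through averages over cosets, that proof needs only the integrality of $w$. It therefore applies to flats of any codimension, whether or not they contain the origin.

For $d=1$, $k\ge2$ and $n\ge k-1$, inequality (1) agrees with the bound that follows from [7]. Its general form is closely related to the classification of the lengths of divisible codes by Kiermaier and Kurz [6], applied to the multiset of excess multiplicities of a cover. Their proof, like that of [1], inducts by passing to a hyperplane found by averaging.
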